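\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\spnewtheorem*{maintheorem}{Theorem}{\bf}{\itshape}
\spnewtheorem*{maincorollary}{Corollary}{\bf}{\itshape}

\newcommand{\Pal}{\mathrm{Pal}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\res}{\mathit{res}}

\begin{document}
\sloppy

\title{$\mathrm{Pal}^k$ Is Recognizable in Real Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $\Pal$ be the language of nonempty palindromes over a fixed alphabet. We turn any online recognizer of a language $L$ into an online recognizer of $L\cdot\Pal^k$ that spends $O(1)$ additional time on each letter in the worst case and uses $O(n)$ additional bits. The constants depend neither on $L$ nor on $k$, and both bounds are optimal. In particular, $\Pal^k$ is recognizable in real time, uniformly in $k$. We also find the optimal time per letter for integer, ordered, and unordered alphabets.

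\noindent\textbf{Keywords:} real-time algorithms, online algorithms, palindrome, palindromic factorization, palindromic length, palstar
\end{abstract}

\section{Introduction}

Languages built from palindromes have served as test cases for recognition algorithms since the 1970s. A string is a \emph{palindrome} if it coincides with its reversal. We write $\Pal$ for the set of nonempty palindromes over a fixed alphabet, and $\Pal_{\mathrm{ev}}$, $\Pal_{>1}$ for its subsets consisting of the strings of even length and of length at least two. The \emph{palindromic length} of a string is the least $k$ such that the string belongs to $\Pal^k$.

An \emph{online} recognizer receives the letters one by one and accepts or rejects each prefix before it sees the next letter. Its \emph{delay} is the maximal time spent on one of the first $n$ letters. It works in \emph{real time} if the delay is bounded by a constant. We use the word-RAM with $\Theta(\log n)$-bit words and measure space in words.

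The language $\Pal$ itself is recognizable in real time, even by a Turing machine \cite{Galil,Slisenko}. Linear algorithms for $\Pal_{\mathrm{ev}}^*$, $\Pal_{>1}^*$, and $\Pal^k$ with $k\le4$ go back to \cite{KMP,GS}. Kosolobov, Rubinchik, and Shur \cite{KRS} proved that if $L$ is online recognizable in $f(n)$ time and space, then $L\cdot\Pal$ is online recognizable in $f(n)+O(n)$ time and space. This gives an overhead of $O(kn)$ for $L\cdot\Pal^k$. The factor $k$ was later removed in the case $L=\{\varepsilon\}$: Borozdin et al.\ \cite{BKRS} computed the palindromic length online in $O(n)$ time, and Rubinchik and Shur \cite{RS20} recognized $\Pal^k$ within the same bound.

The algorithms of \cite{KRS,BKRS,RS20} use a linear number of words, and their time bounds are amortized. For example, they spend $\Theta(n)$ time on the last letter of $a^{n-1}b$. The best delay for unbounded $k$ that we are aware of is $O(\log n)$; it comes from the $O(n\log n)$-time method of \cite{FGKK,ISIBT}. We remove the amortization, remove the dependence on $k$ for all $L$, and reduce the space to $O(n)$ bits.

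\begin{maintheorem}
Suppose a language $L$ is online recognizable with delay $f(n)$ in space $g(n)$. Then for every $k\ge1$ the language $L\cdot\Pal^k$ is online recognizable with delay $f(n)+O(1)$ in space $g(n)+O(n/\log n)$, where the implied constants are independent of $L$ and $k$.
\end{maintheorem}

\begin{maincorollary}
In real time and $O(n)$ bits of space, one can recognize $\Pal^k$ (with constants independent of $k$), compute the palindromic length of every prefix, and recognize any fixed language obtained from single letters, $\Pal$, $\Pal_{\mathrm{ev}}$, and $\Pal_{>1}$ by union, concatenation, and Kleene star.
\end{maincorollary}

The construction is deterministic. Its only arithmetic consists of addition, subtraction, comparison, and bitwise operations including shifts; the possibility of avoiding multiplication and modulo was left open in \cite{KRS}. The delay bound of the theorem also holds when letters are arbitrary machine words, now with multiplication allowed. If the letters come from an alphabet of size $\sigma$ and can only be compared, then the optimal additional delay is $\Theta(\log\min\{\sigma,\log n\})$ for ordered and $\Theta(\min\{\sigma,\log n\})$ for unordered alphabets. Our space bound includes a copy of the input and is optimal in this setting. With free read-only access to the input, $\Pal^k$ can be recognized for fixed $k$ in polylogarithmic space and superlinear time \cite{BES}.

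Section~\ref{s:basic} collects the facts about palindromes that we need. In Sect.~\ref{s:engine} we define a weighted version of the palindromic engine of \cite{KRS} and describe its uses. A real-time implementation of the engine is given in Sect.~\ref{s:real}, and the theorem is derived in Sect.~\ref{s:exact}. Section~\ref{s:lower} treats large alphabets and lower bounds.

\section{Basic Properties of Suffix-Palindromes}\label{s:basic}

The input string is denoted by $w$, and $w[i..j]$ stands for $w[i]\cdots w[j]$. \emph{Time} $t$ is the moment when $w[1..t]$ has been read. A number $p\ge1$ is a \emph{period} of a string $u$ if $u[i]=u[i{+}p]$ whenever both letters exist. Logarithms are binary. The facts in this section are known in one form or another (cf.\ \cite{Manacher,FGKK,KRS}); we prove those for which the exact form matters.

\begin{lemma}\label{l:fw}
Suppose $p$ is the minimal period of $u$, $v$ is a substring of $u$, and $q\le|v|-p$ is a period of $v$; then $p$ divides $q$. In particular, every substring of $u$ of length at least $2p$ has minimal period $p$.
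\end{lemma}
\begin{proof}
By the Fine--Wilf theorem \cite{FW}, $\gcd(p,q)$ is a period of $v$. It divides $p$, and $|v|\ge p$, so it is a period of $u$. Hence it equals $p$. \qed
\end{proof}

A pair $(i,j)$ with $0\le i<j$ is an \emph{arc} if $w[i{+}1..j]$ is a palindrome. Its \emph{length} is $j-i$ and its \emph{axis} is $i+j$; these two numbers have the same parity. An axis $s$ is \emph{alive} at time $t$ if $(s{-}t,t)$ is an arc. In this case the \emph{length} and the \emph{period} of $s$ at time $t$ are the length $2t-s$ and the minimal period of $w[s{-}t{+}1..t]$. Of two axes, the smaller one is called \emph{older}.

The \emph{prediction} of $s$ for time $j>t$ is the letter $w[s{+}1{-}j]$; there is no prediction if $j>s$. An axis alive at time $t$ is alive at time $j>t$ iff its predictions for $t{+}1,\ldots,j$ exist and spell $w[t{+}1..j]$.

\begin{lemma}[{see \cite[Lemmas 3 and 5]{FGKK}}]\label{l:gaps}
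Let $s_0<\cdots<s_h$ be all axes alive at time $t$, and let $s_{h+1}=2t$. Then the period of $s_i$ is $s_{i+1}-s_i$. These periods form a non-increasing sequence with $O(\log t)$ distinct values.
\end{lemma}

Thus the axes that are alive at time $t$ and have period $p$ form an arithmetic progression with difference $p$. It is called a \emph{series}, and its oldest member is the \emph{head}. The \emph{origin} of the series is the least $a\ge0$ such that $w[a{+}1..t]$ has period $p$. Its \emph{end} is the greatest $e$ such that $w[a{+}1..e]$ has period $p$. Note that $e\ge t$ depends on the future letters.

\begin{lemma}\label{l:series}
Consider a series at time $t$ with period $p$, head $s_0$, origin $a$, and end $e$.
\begin{enumerate}
\item One has $a\le s_0-t<a+p$.
\item Every pair $(i,j)$ with $a\le i<j\le e$ and $i+j\equiv s_0\pmod p$ is an arc.
\item A member $s\ne a+e$ is alive at time $j\ge t$ iff $j\le\min\{s-a,e\}$. If $a+e$ is a member, then it is alive at all times from $t$ to $e$.
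\end{enumerate}
\end{lemma}
\begin{proof}
Extend $w[a{+}1..e]$ to a two-sided infinite string $u$ with period $p$. The palindrome of the head has length at least $p$. So $u[x]=u[s_0{+}1{-}x]$ holds for $p$ consecutive values of $x$, and hence for all $x$. By periodicity, $s_0$ can be replaced here by any $s\equiv s_0\pmod p$. This proves (2).

Clearly $a\le s_0-t$. If $s_0-t\ge a+p$, then by (2) the axis $s_0-p$ is alive at time $t$ and has period at most $p$. By Lemma~\ref{l:gaps} it belongs to the series, which is impossible. This proves (1).

The prediction of a member $s$ for time $j$ is $u[j]$ if $j\le s-a$. For $j=s-a+1$ it is either missing or equal to $w[a]\ne u[a]=u[j]$. On the other hand, $w[j]=u[j]$ for $t<j\le e$, while $w[e{+}1]\ne u[e{+}1]$ if this letter exists. Statement (3) follows. \qed
\end{proof}

\begin{example}
Let $w[1..8]=cabababa$. The axes alive at time 8 are $9,11,13,15$. The first three form a series with period 2 and origin 1. For time 9, the head predicts $c$ and all other axes predict $b$. If $w[9]=c$, then the end of the series is 8, and the axis $1+8$ is the only survivor.
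\end{example}

The next lemma is the symmetry behind Manacher's algorithm \cite{Manacher}. It turns a comparison of predictions into a question about the past.

\begin{lemma}\label{l:mirror}
Suppose $s<s'$ are alive at time $t$, $d=s'-s$, and $0\le r\le d$. Then the predictions of $s$ and $s'$ for $t{+}1,\ldots,t{+}r$ exist and coincide iff the axis $s-d$ is alive at time $t-d+r$.
\end{lemma}
\begin{proof}
Reflecting the arc $(s'{-}t,t)$ inside the palindrome of $s$, we get the arc $(s{-}t,t{-}d)$. So $s-d$ is alive at time $t-d$. Let $1\le x\le d$. The prediction of $s-d$ for time $t-d+x$ is $w[s{+}1{-}t{-}x]$, which is the prediction of $s$ for time $t+x$. By the same reflection, the actual letter $w[t{-}d{+}x]$ equals $w[s'{+}1{-}t{-}x]$, which is the prediction of $s'$ for time $t+x$. \qed
\end{proof}

Let $\pl(v)$ be the palindromic length of $v$. Let $\pl^\rho(v)$ be the least $k\equiv\rho\pmod2$ such that $v\in\Pal^k$, or $\infty$ if there is none. Here $\Pal^0=\{\varepsilon\}$, and superscripts are read modulo 2.

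\begin{lemma}[{see \cite[Lemma 2]{RS20} and \cite[Sect.~1]{FGKK}}]\label{l:pl}
(1) $v\in\Pal^k$ iff $\pl^k(v)\le k\le|v|$. (2) Appending a letter changes the palindromic length by at most one.
\end{lemma}

\section{Weighted Palindromic Engine}\label{s:engine}

Our algorithms access letters only through equality tests and through \emph{dictionaries}, which map $O(\log n)$ letters to machine words and support insertion and search. Over a fixed alphabet a dictionary is an array of constant size, and the input is stored in $O(n/\log n)$ words. Until Sect.~\ref{s:lower} we count a dictionary operation as one step and omit the stored input from space bounds.

By global rebuilding \cite{Overmars}, we may assume that a bound on the input length is known.

\begin{lemma}\label{l:double}
Consider an online problem whose input consists of letters, each accompanied by a bit. Suppose that for every $N$, after $O(N)$-time preprocessing, inputs of length at most $N$ can be processed with $O(1)$ delay in $O(N/\log N)$ space. Then all inputs can be processed with $O(1)$ delay in $O(n/\log n)$ space, without preprocessing.
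\end{lemma}
\begin{proof}
For each sufficiently large power of two $N$, start an instance at time $N/4$ in a fresh area of memory. Given a large enough constant number of steps per letter, it completes its preprocessing and catches up with the stored input by time $N/2$. It supplies the answers at times $N/2<n\le N$ and then stops. At most two instances run at once, and the areas used up to time $n$ have total size $O(n/\log n)$. The first $O(1)$ answers are computed directly. \qed
\end{proof}

From now on $|w|\le N$. We assume that $N$ exceeds a suitable constant, since inputs of bounded length can be processed naively.

An \emph{engine of type} $\kappa\in\{1,2,3\}$ deals with the arcs of lengths $\kappa,\kappa{+}2,\kappa{+}4,\ldots$; these arcs are called \emph{admissible}. The engine receives the sequence $m[0],w[1],m[1],w[2],\ldots$, where the \emph{weights} $m[i]$ are nonnegative word-size integers satisfying
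\begin{equation}\label{e:slow}
m[i]\le m[i{-}1]+1.
\end{equation}
After receiving $w[j]$ and before receiving $m[j]$, it returns
\begin{equation}\label{e:res}
\res[j]=\min\{m[i]+j-j'\colon (i,j')\text{ is an admissible arc and }j'\le j\},
\end{equation}
where $\min\emptyset=\infty$. So $m[j]$ is allowed to depend on $\res[j]$. If all weights are 0 or 1, then $\res[j]=0$ iff there is an admissible arc $(i,j)$ with $m[i]=0$. This special case is essentially the engine of \cite{KRS}. The following statement is proved in Sect.~\ref{s:real}.

\begin{proposition}\label{p:engine}
After $O(N)$-time preprocessing, an engine of any type can be run with $O(1)$ delay in $O(N/\log N)$ space.
\end{proposition}

Suppose that some of the positions $0,1,2,\ldots$ are declared to be \emph{sources} as they are reached. A \emph{counter} is an algorithm that returns, at each time $j$, the two numbers
$$
D^\rho[j]=\min\{\pl^\rho(w[i{+}1..j])\colon i\le j\text{ is a source}\},\qquad\rho=0,1.
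$$

\begin{proposition}\label{p:counter}
After $O(N)$-time preprocessing, a counter can be run with $O(1)$ delay in $O(N/\log N)$ space.
\end{proposition}
\begin{proof}
As in \cite{RS20}, regroup the values into the sequences $F_\gamma[j]=D^{\gamma+j}[j]$, $\gamma=0,1$. For $j\ge1$, the number $F_\gamma[j]$ is the least of the following:
\begin{itemize}
\item $0$, if $j$ is a source and $j\equiv\gamma\pmod2$;
\item $1+F_\gamma[i]$, over the arcs $(i,j)$ of odd length;
\item $1+F_{1-\gamma}[i]$, over the arcs $(i,j)$ of even length.
\end{itemize}
Define $G_\gamma$ by the same recurrence with $G_\gamma[0]=\min\{F_\gamma[0],N{+}1\}$. Finite values of $F_\gamma$ are at most $N$. Hence $G_\gamma[j]=F_\gamma[j]$ if the latter is finite, and $G_\gamma[j]>N$ otherwise. Since $(j{-}1,j)$ is an arc, $G_\gamma$ satisfies \eqref{e:slow}.

To compute $G_\gamma[j]$, run an engine of type 1 with weights $G_\gamma$ and an engine of type 2 with weights $G_{1-\gamma}$. Use $1+\res[j]$ in place of each of the two minima over arcs. This only adds the terms of \eqref{e:res} with $j'<j$. They do not affect the result, because
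$$
1+m[i]+j-j'\ge G_\gamma[j']+j-j'\ge G_\gamma[j].
$$
Thus four engines suffice. \qed
\end{proof}

Taking the lengths of the prefixes from $L$ as sources, we have $w[1..j]\in L\cdot\Pal$ iff $D^1[j]=1$. With Lemma~\ref{l:double}, this gives the theorem for $k=1$. Taking 0 as the only source and using Lemma~\ref{l:pl}, we get the first two claims of the corollary.

For the last claim, represent the language by a nondeterministic finite automaton in which every transition is labeled by a letter or by the set of palindromes of lengths $\kappa,\kappa{+}2,\ldots$ for some $\kappa\in\{1,2,3\}$. For each state run three engines, with $m[j]=0$ if the state is reachable by $w[1..j]$ and $m[j]=1$ otherwise. Their answers at time $j$, the letter $w[j]$, and the states reachable at time $j-1$ determine the states reachable at time $j$.

\section{Real-Time Algorithm}\label{s:real}

Call a number \emph{safe at time} $j$ if it is at least $\res[j]$. By \eqref{e:res}, if $v$ is safe at time $j$ and $x\ge0$, then $v+x$ is safe at time $j+x$. A number \emph{covers} an arc $(i,j)$ if it is at most $m[i]$. It suffices to propose, at each time $j$, a constant number of safe values that together cover all admissible arcs $(i,j)$. Indeed, $\res[j]$ is then the minimum of these values and $\res[j{-}1]+1$.

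Let $b$ be the greatest power of two not exceeding $\frac1{16}\log N$, and let $B$ be the least power of two not less than $\log^4N$. Most of this section is devoted to the following lemma.

\begin{lemma}\label{l:long}
After $O(N)$-time preprocessing, one can propose safe values covering all admissible arcs of length at least $8B$, with $O(1)$ delay and in $O(N/\log N)$ space. The algorithm can be restarted on a new input in $O(1)$ time.
\end{lemma}

\subsubsection{4.1. Idea of the algorithm}

A long arc ending in the near future has an axis that is alive already, and the weight at its left end is known. The algorithm of \cite{KRS} assumes that the oldest axis will survive, prepares a machine word of answers under this assumption, and starts again when the assumption fails. We instead prepare the answers for all continuations of the input.

Each series with a large period is reduced to $O(1)$ axes. The remaining $O(\log N)$ axes are arranged in a tree according to how long their predictions agree. One pass over this tree yields, for each axis, the next $2B$ answers that are valid while it is the oldest survivor. With $b$ numbers per word, the pass takes $O(B)$ time. After that we only have to track the oldest survivor. There is at most one relevant series with a small period, and it is processed separately.

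\subsubsection{4.2. Packed arrays}

We use the difference encoding of \cite{BKRS} and a variant of the smoothing of \cite{RS20}. A \emph{block} is a sequence of at most $b$ integers in which neighbors differ by at most one. It is stored in $O(1)$ words as its length, its first entry, and a string of two-bit differences. We also allow blocks consisting entirely of $\infty$. A \emph{packed array} is a sequence of blocks, all but the last of length $b$.

Let $\varphi$ be a shift or a reflection that maps a range $I$ of a packed array $X$ onto a range of a packed array $X'$. To \emph{merge} $I$ into $X'$, cut $I$ into maximal pieces $P$ such that $P$ lies in one block of $X$ and $\varphi(P)$ lies in one block of $X'$. For each piece, and for all indices $z$ of that block of $X'$, assign
\begin{equation}\label{e:merge}
X'[z]\gets\min\Bigl\{X'[z],\ \min_{x\in P}\bigl(X[x]+|z-\varphi(x)|\bigr)\Bigr\}.
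\end{equation}
The inner minimum is a copy of the piece, continued on both sides by values growing in steps of one. So it is a block, and so is the result of \eqref{e:merge}.

Reading an entry and forming the inner minimum are table lookups on a string of differences and $O(1)$ offsets, followed by an addition of the first entry. The minimum of two blocks is the lower block if their first entries differ by at least $2b$, and is found by a lookup otherwise. The tables take $2^{4b}b^{O(1)}=O(N^{1/3})$ time and space to build. Thus a merge takes $O(1+|I|/b)$ time.

The weights can decrease sharply, so they need not form blocks. We keep only the last $2B$ of them explicitly. The others are represented by the packed array
$$
\tilde m[i]=\min\{m[i']+|i-i'|\colon\lfloor i'/b\rfloor=\lfloor i/b\rfloor\}\le m[i].
$$
Each of its blocks is computed by two sweeps in $O(b)$ time.

Call $v$ an \emph{$r$-estimate for} $i$ if $v\ge m[i']+|i-i'|$ for some $i'$ with $|i-i'|\le rb$. Then $\tilde m[i]$ is a 1-estimate for $i$. If $v$ is an $r$-estimate for $i$ and $|x|\le b$, then $v+|x|$ is an $(r{+}1)$-estimate for $i+x$.

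\begin{lemma}\label{l:safe}
Suppose $(i,j)$ is an admissible arc of length at least $4B$; then every 3-estimate for $i$ is safe at time $j$.
\end{lemma}
\begin{proof}
Let $x=|i-i'|\le3b$. If $i'\le i$, then $m[i']+x\ge m[i]\ge\res[j]$ by \eqref{e:slow}. If $i'>i$, then $(i',j{-}x)$ is an arc with the same axis and of length at least $4B-6b\ge3$. It is admissible, so $m[i']+x\ge\res[j]$ by \eqref{e:res}. \qed
\end{proof}

\subsubsection{4.3. Jobs and records}

For each multiple $t$ of $B$, let $S_t$ be the set of axes that are alive at time $t$ and have length at least $4B$. Call an axis \emph{admissible} if it has the parity of $\kappa$. The \emph{job} $J_t$ consists of a preparation, which takes $O(B)$ time and uses only the input up to time $t$, and of one constant-time step for each $j$ in the \emph{horizon} $H=\{t{+}1,\ldots,t{+}2B\}$. Step $j$ reads $w[j]$ and proposes safe values covering the arcs $(s{-}j,j)$ for all admissible $s\in S_t$ alive at time $j$.

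We spread the preparation over the first $B/2$ letters after time $t$. Then we make two steps per letter, so that the job catches up with the input at time $t+B$. Its proposals are used at times $t+B<j\le t+2B$. If an arc $(i,j)$ with such $j$ has length at least $8B$, then its axis lies in $S_t$. So the jobs cover all arcs required by Lemma~\ref{l:long}. Two jobs run at once, and the delay is constant.

The outcome of the first $B$ steps of $J_t$ is kept permanently in the \emph{record} $R_t$, which occupies $O(\log N)$ words and serves two purposes.
\begin{enumerate}
\item Given $s$ and $j$ with $t<j\le t+B$, it tells in $O(\log N)$ time whether $s$ belongs to $S_t$ and is alive at time $j$.
\item It lists the axes of $S_t$ that are alive at time $t+B$ as $O(\log N)$ arithmetic progressions, each consisting of consecutive elements of $S_t$.
\end{enumerate}
A progression is stored as its first element, last element, and difference. Remainders are found by long division in $O(\log N)$ time during preparations and queries to records, and are updated incrementally during steps.

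The preparation of $J_t$ begins by extending $\tilde m$ to all positions below $t$ and by writing $R_{t-B}$ from the data of $J_{t-B}$. Next it finds all axes alive at time $t$. Those of length less than $6B$ are found in $O(B)$ time by Manacher's algorithm \cite{Manacher} applied to the last $6B$ letters. The others belong to $S_{t-B}$ and are listed by $R_{t-B}$. By Lemma~\ref{l:gaps}, a scan of the gaps between consecutive axes now gives all series. Below, lengths and periods refer to time $t$ unless stated otherwise.

We use the following observation twice. Consider a series at time $t$ with period $p$ and origin $a$.
\begin{itemize}
\item[($*$)] If its head has length at least $B+p$ and there is a series with period $p$ at time $t-B$, then that series also has origin $a$. If the head has length at least $2B+2p$, then it was alive and had period $p$ at time $t-B$.
\end{itemize}
For the first claim, note that $a+p\le t-B$ and that either $a=0$ or $w[a]\ne w[a{+}p]$. The second claim follows from Lemma~\ref{l:fw}.

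Finally, to \emph{follow} an axis $s$ means to check its prediction at each step $j$ and to propose $\tilde m[s{-}j]$ if $s$ is admissible and still alive. We follow only $O(1)$ axes, each of length at least $4B$, so these proposals are safe by Lemma~\ref{l:safe}.

\subsubsection{4.4. Small periods}

Suppose $S_t$ contains axes with period less than $2B$. By Lemma~\ref{l:fw}, they all belong to one series. Let $p$, $s_0$, $a$, $e$ be its period, head, origin, and end. By Lemma~\ref{l:series}(1), $a$ is found with at most $p$ comparisons. The preparation builds the ordinary array
$$
Y[r]=\min\{\tilde m[i]\colon a\le i\le t-4B,\ i\equiv r\!\!\pmod{2p}\},\qquad0\le r<2p.
$$
If $J_{t-B}$ had such an array for the same $p$, then the origin was the same by ($*$). We copy that array and account for $B$ new positions. Otherwise ($*$) shows that the head has length less than $6B$. Then $t-a<8B$, and we build $Y$ from scratch. Both cases take $O(B)$ time.

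The steps detect $e$ by comparing $w[j]$ with $w[j{-}p]$. While $j\le e$, step $j$ proposes $Y[(s{-}j)\bmod2p]$ for each admissible $s\in\{s_0,s_0{+}p\}$. Every position $i$ contributing to this entry gives an admissible arc $(i,j)$ of length greater than $4B$, by Lemma~\ref{l:series}(2). So the proposal is safe. Conversely, if a member $s\in S_t$ is alive at time $j\le e$, then $a\le s-j\le t-4B$ by Lemma~\ref{l:series}(3). Hence its arc is covered whenever it is admissible.

After time $e$, the only member that can be alive is $a+e$. If $a+e\equiv s_0\pmod p$, then $(a,e)$ is an arc, and we follow this axis from time $e$ on.

The record stores the members lying in $S_t$, the numbers $a$ and $\min\{e,t{+}B\}$, and the last time up to $t+B$ at which the followed axis, if any, is alive. By Lemma~\ref{l:series}(3), this serves both purposes of the record for this series.

\subsubsection{4.5. Large periods}

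The remaining axes of $S_t$ have period at least $2B$. By Lemma~\ref{l:gaps}, any two of them differ by at least $2B$. So at most one has length less than $6B$. We follow it, and store it in the record together with its last time alive up to $t+B$.

Consider a series with period $p\ge2B$, head $s_0$, origin $a$, and end $e$. A member $s$ is \emph{inner} if $s\ge s_0+3p$ and its length exceeds $4p$. The members of length at least $6B$ that are not inner are \emph{main}. Every member has length at least $p$, so a series has at most seven main axes. Hence there are $O(\log N)$ main axes in total.

If the series has inner axes, then $s_0+p$ and $s_0+2p$ are main. We call them \emph{representatives}. Every inner axis is congruent to one of them modulo $2p$. Each member $s\ne s_0$ satisfies $s-a\ge t+p\ge t+2B$, so Lemma~\ref{l:series}(3) gives
\begin{equation}\label{e:together}
\text{a member $s\ne s_0$ is alive at time $j\in H$ iff $j\le e$.}
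\end{equation}

The weights needed for inner axes are accumulated by residue classes, as in the array $z$ of \cite{KRS}. Call the series \emph{thick} if its head has length greater than $4p$. For each thick series we keep a position $\alpha$ with
\begin{equation}\label{e:alpha}
a+B\le\alpha<a+p+B
\end{equation}
and a packed array $Z[0..2p{-}1]$, initially infinite. The range $\alpha\le i<t-4p$ of $\tilde m$ is merged into $Z$ by the map $i\mapsto(i-\alpha)\bmod2p$.

This is done incrementally. If there was a thick series with period $p$ at time $t-B$, then it had the same origin by ($*$). We take over its $\alpha$ and $Z$ and merge at most $B$ new positions. Otherwise, by ($*$), the head has length at most $4p+2B$. We put $\alpha=s_0-t+B$, which satisfies \eqref{e:alpha}, and again there are at most $B$ positions to merge. There is no need to clear $Z$: its blocks are first reached from left to right, so we know from $t-4p-\alpha$ which of them should still be read as infinite. Thus the merges take $O(B/b)$ time per series and $O(B)$ time in total.

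Two thick series cannot have periods $p<p'<2p$, by Lemma~\ref{l:fw} applied to the suffix of $w[1..t]$ of length $4p$. So we reserve one area of memory for each value of $\lfloor\log p\rfloor$. These areas take $O(N/b)$ space altogether.

For each main axis $s$, the preparation creates a packed array $A_s$ indexed by $H$, initially infinite. If $s$ is admissible, we merge $\tilde m$ into $A_s$ so that the entry $s-j$, if it exists, goes to index $j$. If $s$ is an admissible representative, we also merge the array $Z$ of its series so that the entry $(s-j-\alpha)\bmod2p$ goes to index $j$. This involves at most two ranges of $Z$. All arrays $A_s$ are built in $O(B)$ time.

\begin{lemma}\label{l:own}
Let $j\in H$. (1) If a main axis $s$ is alive at time $j$, then $A_s[j]$ is safe at time $j$. (2) If an admissible main or inner axis $s'$ is alive at time $j$, then $A_s[j]\le m[s'{-}j]$ for some main axis $s$ alive at time $j$.
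\end{lemma}
\begin{proof}
(1) A value of $A_s[j]$ that comes directly from $\tilde m$ is a 2-estimate for $s-j$, so Lemma~\ref{l:safe} applies. A finite entry $Z[r]$ is a 2-estimate for some $i\equiv\alpha+r\pmod{2p}$ with $\alpha-b\le i\le t-4p+b$. Hence a value of $A_s[j]$ that comes from $Z$ is a 3-estimate for some $i$ such that
$$
i\equiv s-j\pmod{2p},\qquad a\le\alpha-2b\le i\le t-4p+2b.
$$
Here $s$ is a representative, so $j\le e$ by \eqref{e:together}. By Lemma~\ref{l:series}(2), $(i,j)$ is an arc. Its length has the parity of $s$ and exceeds $4p-2b\ge4B$. Again Lemma~\ref{l:safe} applies.

(2) If $s'$ is main, take $s=s'$. If $s'$ is inner, let $s$ be the representative congruent to it modulo $2p$. It is admissible, and it is alive at time $j$ by \eqref{e:together}. Put $i=s'-j$. Then $i<s'-t<t-4p$. Also $i\ge s_0+3p-t-2B\ge a+2p>\alpha$ by \eqref{e:alpha}. Therefore $A_s[j]\le Z[(i{-}\alpha)\bmod2p]\le\tilde m[i]\le m[i]$. \qed
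\end{proof}

\subsubsection{4.6. The tree of predictions}

For main axes $s<s'$, let $\lambda(s,s')$ be the greatest $j$ with $t\le j\le t+2B$ such that their predictions for $t{+}1,\ldots,j$ exist and coincide.

\begin{lemma}\label{l:lambda}
All values $\lambda(s,s')$ can be computed in $O(B)$ time during the preparation.
\end{lemma}
\begin{proof}
We have $d=s'-s\ge2B$. Let $1\le r\le2B$. By Lemma~\ref{l:mirror}, $\lambda(s,s')\ge t+r$ iff the axis $s-d$ is alive at time $j=t-d+r\le t$. Let $t'$ be the multiple of $B$ with $t'<j\le t'+B$. If $s-d$ is alive at time $j$, then its length at that time is $2t-s'+2r>6B$, and so it belongs to $S_{t'}$. Thus one query to $R_{t'}$ decides the question. This record is available, since $t'\le t-B$. A binary search over $r$ for each of the $O(\log^2N)$ pairs takes $O(\log^3N\log B)=O(B)$ time in total. \qed
\end{proof}

For every main axis $s'$ except the oldest one, choose as its \emph{parent} a main axis $s<s'$ with the greatest $\lambda(s,s')$. Process these axes from the youngest to the oldest. For $s'$ with parent $s$, merge the range $t<j\le\lambda(s,s')$ of $A_{s'}$ into the same range of $A_s$. This takes $O((B/b)\log N)=O(B)$ time. The \emph{leader} at time $j$ is the oldest main axis alive at that time, if there is one.

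\begin{lemma}\label{l:leader}
Let $s$ be the leader at time $j\in H$. After these merges, $A_s[j]$ is safe at time $j$ and covers all admissible arcs $(i,j)$ whose axes are main or inner.
\end{lemma}
\begin{proof}
We check that each merge preserves Lemma~\ref{l:own}(1). Let $s''$ be the parent of $s'$, let $\lambda=\lambda(s'',s')>t$, and suppose $s''$ is alive at time $z\in H$. Put $x=\min\{z,\lambda\}$. The two arrays have the same block boundaries, so the only new value that $A_{s''}[z]$ can receive is $A_{s'}[x]+z-x$. Since $x\le\lambda$, the axis $s'$ is alive at time $x$. Hence $A_{s'}[x]$ is safe at time $x$, and the new value is safe at time $z$.

Now let $s'\ne s$ be a main axis alive at time $j$, with parent $s''$. Both $s$ and $s'$ predict $w[t{+}1..j]$ correctly, so $\lambda(s'',s')\ge\lambda(s,s')\ge j$. Hence $s''$ is alive at time $j$. The array $A_{s'}$ is final when it is merged, so $A_{s''}[j]\le A_{s'}[j]$. Passing to parents repeatedly, we must arrive at $s$. Thus $A_s[j]\le A_{s'}[j]$, and Lemma~\ref{l:own}(2) completes the proof. \qed
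\end{proof}

Step $j$ proposes $A_s[j]$ for the leader $s$. If there is no leader, then no main or inner axis is alive. It remains to track the leader in constant time.

Let $s$ be the leader at time $j-1$. If it predicts $w[j]$, it remains the leader. Otherwise, the main axes alive at time $j$ are exactly those $s'>s$ that satisfy $\lambda(s,s')=j-1$ and predict $w[j]$ for time $j$. So for each pair $(s,j)$ such that $\lambda(s,s')=j-1$ for some $s'$, the preparation builds a dictionary. It maps a letter to the oldest such $s'$ predicting this letter for time $j$. Each dictionary has $O(\log N)$ keys, and there are $O(\log^2N)$ insertions in total.

To locate the dictionaries, use an array indexed by $H$. For each of the $O(\log^2N)$ relevant times it points to an array indexed by the ranks of main axes. This structure is built in $O(B+\log^3N)=O(B)$ time, and one search yields the new leader.

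The job remembers the leader at every step. A main axis $s'$ is alive at time $j$ iff the leader at that time is $s'$ or an older axis $s$ with $\lambda(s,s')\ge j$. So binary search gives the last time up to $t+B$ at which $s'$ is alive. The record stores this time for each main axis. It also stores the inner axes of each series as one progression; by \eqref{e:together}, they share this time with their representatives. This completes the description of jobs and records.

The arrays $\tilde m$ and $Z$ take $O(N/b)$ space, the records take $O((N/B)\log N)$, and each running job takes $O(B)$. The total is $O(N/\log N)$. Sizes of array elements are rounded up to powers of two, so addressing needs only shifts and additions. No memory other than the lookup tables has to be initialized before $J_0$ starts, so a restart takes $O(1)$ time. Lemma~\ref{l:long} is proved.

\subsubsection{4.7. Short arcs}

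\begin{proof}[of Proposition~\ref{p:engine}]
At every multiple of $8B$, start an auxiliary engine that processes the next $16B$ letters with their weights. Two such engines run at once. Their answers are safe for the whole input, and every arc of length less than $8B$ lies in the window of one of them. With Lemma~\ref{l:long}, this reduces an engine for $N$ letters to two engines for $N_1=16B=O(\log^4N)$ letters, which must be restartable in constant time.

Apply the same reduction to these two engines, with $N_1$ in place of $N$. Their lookup tables are built once, during the preprocessing. We are left with four engines for $M=O((\log\log N)^4)$ letters.

Such an engine uses a dictionary to number the letters of its window in the order of first appearance. It maintains a code consisting of the numbers of all letters read and of the truncated differences $\max\{m[i]-m[i{-}1],-M\}$. Truncation does not change the result of comparing two weights in the window. Indeed, by \eqref{e:slow}, a sum of at most $M$ consecutive differences that contains a term at most $-M$ is negative both before and after truncation.

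So the code determines an admissible arc $(i,j)$ of the window with the least $m[i]$, where $j$ is the current time. The code has $O(M\log M)=o(\log N)$ bits. Hence $i$ can be read from a table built in $N^{o(1)}$ time and space. The engine keeps its $O(M)$ weights explicitly and proposes $m[i]$. \qed
\end{proof}

\section{Exactly $k$ Palindromes}\label{s:exact}

Let the sources be the positions $i$ with $w[1..i]\in L$. By Lemma~\ref{l:pl}, $w[1..n]\in L\cdot\Pal^k$ iff
\begin{equation}\label{e:goal}
\pl^k(w[i{+}1..n])\le k\quad\text{for some source }i\le n-k.
\end{equation}
A counter does not decide this, because it also uses the sources after $n-k$.

\begin{example}
Let $L=\{\varepsilon,abc\}$ and $w=abcd$. Then $D^1[4]=1$ and $|w|\ge3$, but $w\notin L\cdot\Pal^3$.
\end{example}

For $k<16$ we apply the case of one palindrome $k$ times. For $n<k$ we reject. So assume $16\le k\le N$, and let $\ell$ be the power of two with $16\ell\le k<32\ell$.

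For each multiple $u\ge0$ of $\ell$, a \emph{task} $T_u$ decides \eqref{e:goal} at the times $u+k\le n<u+k+\ell$. It is prepared during the preceding $\ell$ letters. Thus the preparation may take $O(k)$ time, and two tasks run at once. Call a source $i$ \emph{far} if $i\le u$, and \emph{near} if $u<i\le n-k$.

\subsubsection{5.1. Far sources}

We keep two counters, which the tasks use alternately. A counter can be \emph{forked} in constant time as follows. Each of its memory cells has a twin and a stamp, initialized during the preprocessing. The fork has its own identifier. It writes only to twins, marking their stamps with this identifier, and it reads the twin instead of the cell iff the stamp matches. The original counter remains intact, and a change of the identifier discards the fork.

The counter given to $T_u$ was last advanced to position $u-2\ell$, or is still unused. The task advances it to position $u$ with the true sources. Then it makes a fork and feeds it the letters after $u$, declaring no further sources. The fork catches up with the input in $O(k)$ time. At time $n$ it returns the minimum of $\pl^k(w[i{+}1..n])$ over all far sources. They all satisfy $i\le n-k$, so this decides \eqref{e:goal} for them.

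\subsubsection{5.2. Near sources}

The \emph{saving} of a factorization of a string $v$ into $h$ nonempty palindromes is $|v|-h$. For a near source $i$, we need a factorization of $w[i{+}1..n]$ with saving exactly
$$
x=n-i-k,\qquad\text{where }0\le x<\ell.
$$
By Lemma~\ref{l:pl}, it exists iff some factorization has a saving that is at least $x$ and has the parity of $x$. We show that either this is only a question of parity, or all factorizations with saving $x$ pass through one common position.

Consider the two \emph{zones} $w[u{+}\ell{+}1..u{+}5\ell]$ and $w[u{+}5\ell{+}2..u{+}9\ell{+}1]$. They have length $4\ell$, are separated by one letter, and lie inside $w[i{+}1..n]$ for every near source $i$. They have been read before the preparation of $T_u$ starts. A zone is \emph{saturated} if its palindromic length is at most $3\ell$.

\begin{lemma}\label{l:saturated}
Suppose both zones are saturated and $i$ is a near source. Then $w[i{+}1..n]\in\Pal^k$ iff $x$ is even or $w[i{+}1..n]$ contains two equal adjacent letters.
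\end{lemma}
\begin{proof}
An optimal factorization of either zone, completed by single letters, has a saving $X\ge\ell>x$. If $w[i{+}1..n]$ has no equal adjacent letters, then all its palindromic substrings have odd length. So all savings are even, and the required factorization exists iff $x$ is even. If there is a pair of equal adjacent letters, choose a zone disjoint from it. Joining the two letters into one factor gives the saving $X+1$, so both parities are available. \qed
\end{proof}

\begin{lemma}\label{l:cut}
Suppose one of the zones is not saturated. Then there is a position $q$ inside this zone such that no arc $(i',j')$ of length at most $\ell$ satisfies $i'<q<j'$. It can be found in $O(k)$ time and $O(k/\log k)$ space.
\end{lemma}
\begin{proof}
Let $v$ be this zone, and put $h(y)=\pl(v[1..y])$ for $0\le y\le4\ell$. We have $h(0)=0$ and $h(4\ell)\ge3\ell+1$. By Lemma~\ref{l:pl}(2), $h$ takes all $3\ell+2$ values from 0 to $3\ell+1$. There are only $4\ell+1$ arguments, so at most $\ell-1$ of these values are taken more than once. Hence at least $2\ell+3$ of them are taken exactly once, and one of these is taken at a point $y$ with $\ell\le y\le3\ell$.

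Since $h$ changes by at most one at each step and takes the value $h(y)$ only once, we have $h(y')<h(y)<h(y'')$ whenever $y'<y<y''$. Thus $h(y'')\ge h(y')+2$, and $v[y'{+}1..y'']$ is not a palindrome. Let $q$ be the position of $w$ corresponding to $y$. An arc $(i',j')$ of length at most $\ell$ with $i'<q<j'$ would lie within the zone, so no such arc exists.

To find $y$, run a counter with a single source on $v$ twice. The first run records, in two bits per value, whether the value occurs never, once, or more often. The second run selects $y$. \qed
\end{proof}

The task tests both zones using counters for $O(k)$ letters. If both are saturated, it applies Lemma~\ref{l:saturated}. For this it keeps the last occurrence of two equal adjacent letters, and the first even and the first odd source strictly between $u$ and $u+\ell$. If any near source satisfies the condition of the lemma, then one of these two is near and satisfies it. So each answer takes constant time.

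Otherwise the task finds the position $q$ of Lemma~\ref{l:cut}. In a factorization with saving $x<\ell$, every factor has length at most $\ell$. Hence $q$ is a boundary between factors. With Lemma~\ref{l:pl}, this shows that a near source $i$ satisfies \eqref{e:goal} iff
\begin{equation}\label{e:split}
\pl^\rho(w[i{+}1..q])+\pl^{k-\rho}(w[q{+}1..n])\le k\quad\text{for some }\rho\in\{0,1\}.
\end{equation}

The second term is supplied by a counter started at $q$, with $q$ as its only source. The functions $\pl^\rho$ are invariant under reversal. So the first term is computed during the preparation by a single-source counter reading $w[q],w[q{-}1],\ldots,w[u{+}2]$. Its answers appear in the order of decreasing $i$, and we push them on a stack. At each time $n>u+k$ we pop the answers for $i=n-k$. If this position is a source, we update, for both $\rho$, the minimum of the first term over the near sources. Now \eqref{e:split} is tested for all near sources at once in constant time.

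It remains to fit the stack into $O(k)$ bits. We store the answers as the sequences $G_0,G_1$ from the proof of Proposition~\ref{p:counter}. These have $O(k)$ nonnegative terms, start at a value $O(k)$, and satisfy \eqref{e:slow}. So the absolute values of their consecutive differences sum to $O(k)$. We keep the top terms explicitly and encode each difference $\Delta$ by its sign and the Elias gamma code \cite{Elias} of $|\Delta|+1$. This takes $O(\log(|\Delta|+2))$ bits, and hence $O(k)$ bits in total. A code has $O(\log k)$ bits, so it is pushed or popped in constant time using shifts and a table of leading zeros for strings of $\frac12\log k$ bits.

Thus a task needs $O(k)$ time for preparation, constant time per answer, and $O(k/\log k)=O(N/\log N)$ space in addition to the two counters of Sect.~5.1. The recognizer of $L$ is called once per letter, to tell whether the current position is a source. Applying Lemma~\ref{l:double} to the stream of letters and these bits, we obtain the main theorem.

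\section{Large Alphabets and Lower Bounds}\label{s:lower}

The space bound of the theorem is optimal already for $L=\{\varepsilon\}$, $k=1$, and two letters, by a standard argument. If $u\ne v$ have length $\lfloor n/2\rfloor$, then appending the reversal of $u$ turns $u$ into a palindrome and $v$ into a non-palindrome. So an online recognizer must reach $2^{\lfloor n/2\rfloor}$ distinct states and needs $\Omega(n)$ bits.

The amortized bounds of \cite{KRS,BKRS,RS20} require only equality tests on letters. For the delay, the kind of alphabet matters.

\begin{proposition}\label{p:alphabets}
Over an alphabet of arbitrary size $\sigma\ge2$, the main theorem holds with the stored input excluded from the space bound and with additional delay
\begin{enumerate}
\item $O(1)$, if letters are machine words and multiplication is allowed;
\item $O(\log\min\{\sigma,\log n\})$, if letters can only be compared with respect to a linear order;
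\item $O(\min\{\sigma,\log n\})$, if letters can only be tested for equality.
\end{enumerate}
These bounds are optimal for deterministic algorithms, even for $k=1$ and the language $L$ of all strings whose length is not divisible by 3.
\end{proposition}
\begin{proof}
Our algorithm performs $O(1)$ dictionary operations per letter, and each dictionary has $O(\min\{\sigma,\log n\})$ keys. In case 1 we use the deterministic structure of P\u{a}tra\c{s}cu and Thorup \cite{PT}. On a RAM with $\beta$-bit words, it maintains a set of $\beta^{O(1)}$ words in linear space with constant-time updates and searches. In cases 2 and 3 we use a balanced search tree and a list, respectively.

For the lower bounds, note that $L$ is recognizable in real time without looking at the letters. Let $r$ be the greatest even number not exceeding $\min\{\sigma/2,\log n\}$; we may assume $r\ge2$. Take distinct letters $a_1,b_1,\ldots,a_r,b_r$, listed in increasing order in case 2. We use the Zimin words $U_0=\varepsilon$, $U_i=U_{i-1}a_iU_{i-1}$, which also give the worst case in \cite{FGKK}. One has $|U_i|=2^i-1$.

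A suffix of $U_r$ whose length lies between $2^{i-1}$ and $2^i-1$ contains $a_i$ exactly once. It is a palindrome only if this letter is in the middle, that is, only if it equals $U_i$. Therefore, for a letter $y$, the nonempty suffix-palindromes of $U_ry$ are $y$ and, if $y=a_i$, also $a_iU_{i-1}a_i$. The first is preceded by $2^r-1$ letters, and this number is divisible by 3. The second is preceded by $2^r-1-2^{i-1}$ letters, and this number is not divisible by 3. Hence $U_ry\in L\cdot\Pal$ iff $y\in\{a_1,\ldots,a_r\}$.

Consider the comparisons made after $y$ is read. In case 2, each leaf of their decision tree corresponds to an interval of letters. The answers alternate along $a_1,b_1,\ldots,a_r,b_r$, so the tree has at least $2r$ leaves and depth $\Omega(\log r)$. In case 3, answer negatively every comparison of $y$ with another letter. After fewer than $r$ comparisons, some $a_i$ and some $b_j$ are both still possible. So $r$ comparisons are necessary. \qed
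\end{proof}

\section{Conclusion}

On the word-RAM with a fixed alphabet, appending any prescribed number of palindromes to a language costs constant time per letter and $O(n)$ bits, and neither bound can be improved. We made no attempt to optimize the constants, which are very large because of the tables in Sect.~4.7.

Two questions are not settled here. First, if the input is supplied in packed form, then $o(n)$ total time is conceivable, and we do not know whether $\Pal^k$ can be recognized that fast for unbounded $k$. Second, the lower bounds of Proposition~\ref{p:alphabets} use a language $L$ with many sources. They leave open whether $\Pal^k$ itself, for each fixed $k$, is recognizable in real time using equality tests only.

\end{document}
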